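\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\AEff}{\mathrm{AE}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pv}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mc}{\mathit{mc}}
\newcommand{\dlog}{d\log}

\title{Productivity Residuals and the Returns to Innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Welfare and an innovator's profit respond differently to the same change in technology. For production networks in which firms choose their markups, \citet{Okumura2026} splits the difference into an appropriability gap, technology effects at other producers, a change in allocative efficiency, and an induced price term. We prove this theorem, under its original assumptions, from one identity, the Solow residual. Rescaling a single good leaves the allocation unchanged, and the residuals of that rescaling give the equation that defines the cost-based Domar weights. Applied to the innovator's accounts, the same identity gives the private return. The proof neither traces a shock through the network nor differentiates a cost function.
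\end{abstract}

\section{Introduction}\label{sec:intro}

Productivities and quantities can be related in two directions. Going from productivities to quantities requires solving a system, because each producer's output is an input of others. Going from quantities to productivities requires only dividing each producer's output by an index of its inputs. This paper uses the second direction to simplify the proof of the main theorem of \citet{Okumura2026}. That theorem writes the excess of the social return to an innovation over the return to the innovator $i$ as
\[
dW-d\pi_i=(\T_i-\Pv_i)+\sum_{j\neq i}\T_j+\AEff-\IP_i .
\]
Here $\T_k$ values producer $k$'s technology change at its cost-based Domar weight, $\Pv_i$ is the direct gain to the innovator, $\AEff$ is the change in allocative efficiency, and $\IP_i$ values the price changes that the innovator does not ascribe to its own choices.

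Two producers are enough to see the idea. A miller sells all its flour to a baker, whose output has elasticity $\omega$ with respect to flour. Suppose that the miller delivers one percent more flour with the same workers, and that the baker uses it, with the same workers, to make just as much bread as before. Then the miller's productivity has risen by one percent and the baker's has fallen by $\omega$ percent. Consumption is unchanged, and so is every user's share of every good and factor. At fixed shares, a one percent gain in milling is therefore worth $\omega$ times a one percent gain in baking.

The same experiment works for any good in any network. It involves only the good's producer and its direct buyers, and it yields that good's row of the equations that define the cost-based Domar weights. This settles the social return. For the private return, the innovator's marginal revenue equals its marginal cost, so the changes in its output and inputs, taken together, are worth its productivity residual valued at marginal cost.

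The original proof is not long, but it has two unrelated parts. One solves for the response of every output in a counterfactual economy with fixed shares. The other differentiates the innovator's cost function with respect to output, input prices, and productivity. We replace both by one differentiation of $\log A_k=\log y_k-\log G_k$.

\subsection{Related literature}\label{sec:literature}

The theorem, the model, and the terms of the wedge are those of \citet{Okumura2026}, whose proof, through Lemmas~1 and~2 of that paper, is the only earlier one that we know. The split of the social return, and the role of cost-based Domar weights in it, are due to \citet{BaqaeeFarhi2020} and generalize \citet{Hulten1978}. \citet{DavilaSchaab2024} account for welfare changes using preferences and technologies alone, and the derivatives $v_k$ in our proof correspond to their marginal social values of goods, multiplied by output. The treatment of induced price changes as transfers goes back to \citet{GreenwaldStiglitz1986}.

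The tools are old as well. Lemma~\ref{lem:residual} is the residual of \citet{Solow1957} with output valued at marginal cost, as in \citet{Hall1988} and \citet{BasuFernald2002}. \citet{Okumura2026} also uses this identity, for Corollary~1 of that paper and for the Harberger term, though not in the proof of the main theorem. Characterizing values directly, without computing responses, is the adjoint principle of sensitivity analysis \citep[see][]{GilesPierce2000}. What we add is the rescaling argument and the reduction of the whole theorem to the one identity.

Section~\ref{sec:environment} gives the model and the definitions. Section~\ref{sec:main} contains the proof and compares it with the original, and Section~\ref{sec:conclusion} concludes.

\section{Environment}\label{sec:environment}

We restate the economy of \citet{Okumura2026} in its notation. Quantities that appear in denominators are positive.

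\paragraph{Production and welfare.} Producer $k\in\{1,\dots,N\}$ turns goods $\bm x_k=(x_{km})_m$ and factors $\bm l_k=(l_{kf})_f$ into good $k$. With consumption $\bm c$ and factor supplies $\bm L$, feasibility requires
\begin{equation}
y_k=A_kG_k(\bm x_k,\bm l_k),\qquad y_m=c_m+\sum_kx_{km},\qquad L_f=\sum_kl_{kf}.
\label{eq:feasible}
\end{equation}
Technology is $\tau=(A_k,b_k)_k$, where $A_k$ is productivity and $b_k$ is quality. Welfare is $W=U(\bm c;\bm b)-\sum_fV_f(L_f)$, and $G_k$ and $U$ are differentiable. In equilibrium, goods and factors have prices $\bm p$ and $\bm w$, with $p_m=U_{c_m}$ whenever $c_m>0$. Each factor either is in fixed supply or satisfies $w_f=V_f'(L_f)$. Profit is revenue less spending on inputs,
\[
\pi_k=p_ky_k-\bm p\cdot\bm x_k-\bm w\cdot\bm l_k .
\]

\begin{assumption}[Input choice]\label{ass:inputs}
Every producer minimizes cost at given input prices. With $\mc_k$ its marginal cost, $\mc_kA_k\nabla G_k=(\bm p,\bm w)$.
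\end{assumption}

\begin{assumption}[Output choice]\label{ass:conduct}
Every producer maximizes profit along a perceived inverse demand $p_k=\varphi_k(y_k,b_k)$, whose partial derivatives are $\varphi_{k,y}\le0$ and $\varphi_{k,b}$. Its output satisfies $p_k+y_k\varphi_{k,y}=\mc_k$.
\end{assumption}

\paragraph{Domar weights.} Put $E=\bm p\cdot\bm c$, $\beta_m=p_mc_m/E$, and $\widetilde\Omega_{km}=p_mx_{km}/(\mc_ky_k)$. The model assumes that $\sum_n\widetilde\Omega^n$ converges, so $I-\widetilde\Omega$ is nonsingular. The cost-based Domar weights $\tilde\lambda^\top=\beta^\top(I-\widetilde\Omega)^{-1}$ are by definition the unique solution of
\begin{equation}
\tilde\lambda_m-\sum_k\tilde\lambda_k\widetilde\Omega_{km}=\beta_m,\qquad m=1,\dots,N.
\label{eq:domar}
\end{equation}
\citet{Okumura2026} also includes the factors in $\widetilde\Omega$. Their rows are zero, so the weights of the goods are the same.

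\paragraph{Plans and allocations.} A \emph{plan} is a list of technologies and quantities that satisfies~\eqref{eq:feasible}. It need not be an equilibrium. Its \emph{allocation} $\X$ is the list of shares $x_{km}/y_m$, $c_m/y_m$, and $l_{kf}/L_f$. As in the original, the welfare of a plan near the equilibrium is written as a function $\W(\tau,\X,\bm L)$, differentiable at the equilibrium.\footnote{This convention belongs to the statement of the theorem, since $\AEff$ is defined by the derivatives of $\W$, and the original proof applies the chain rule to the same function. When the $G_k$ are continuously differentiable it holds automatically, by the implicit function theorem: at given $\X$ and $\bm L$, the equations $\log y_k-\log G_k=\log A_k$ have Jacobian $I-\widetilde\Omega$ in $\log\bm y$ at the equilibrium.}

\paragraph{Innovation.} An innovation by producer $i$ is any change $d\tau=(\dlog A_k,db_k)_k$, so it may alter other producers' technologies too. The equilibrium is assumed to be locally a continuously differentiable function of $\tau$, and $d$ denotes its first-order response to $d\tau$. All coefficients are evaluated at the initial equilibrium.

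\begin{definition}[Terms of the wedge]\label{def:terms}
The technology effect, the private technology value, the change in allocative efficiency, and the induced price term are
\begin{align*}
\T_k&=E\tilde\lambda_k\,\dlog A_k+U_{b_k}\,db_k,
&
\AEff&=\frac{\partial\W}{\partial\X}\,d\X+\frac{\partial\W}{\partial\bm L}\,d\bm L,\\
\Pv_i&=\mc_iy_i\,\dlog A_i+y_i\varphi_{i,b}\,db_i,
&
\IP_i&=y_i\,(dp_i)^{-i}-\bm x_i\cdot d\bm p-\bm l_i\cdot d\bm w,
\end{align*}
where $(dp_i)^{-i}=dp_i-\varphi_{i,y}\,dy_i-\varphi_{i,b}\,db_i$ is the change in $p_i$ net of the movement along $i$'s perceived inverse demand.
\end{definition}

\section{The Two Returns}\label{sec:main}

Section~\ref{sec:residual} records the identity, and Section~\ref{sec:theorem} obtains both returns from it. Section~\ref{sec:compare} says which steps of the original proof have been removed.

\subsection{One identity}\label{sec:residual}

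A \emph{variation} is a differentiable curve of plans through the equilibrium, and $\delta$ denotes the derivative along it at the equilibrium. The response $d$ to an innovation is one such derivative.

\begin{lemma}[Productivity as a residual]\label{lem:residual}
Under Assumption~\ref{ass:inputs}, every variation satisfies
\begin{equation}
\delta\log A_k=\frac{\mc_k\,\delta y_k-\bm p\cdot\delta\bm x_k-\bm w\cdot\delta\bm l_k}{\mc_k\,y_k}.
\label{eq:residual}
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $\log A_k=\log y_k-\log G_k$, and use $\nabla\log G_k=A_k\nabla G_k/y_k=(\bm p,\bm w)/(\mc_ky_k)$.
\end{proof}

\subsection{The wedge}\label{sec:theorem}

\begin{theorem}[Returns to innovation; \citealp{Okumura2026}]\label{thm:main}
Under Assumptions~\ref{ass:inputs} and~\ref{ass:conduct}, every innovation $d\tau$ by a producer $i$ has the social and private returns
\[
dW=\sum_k\T_k+\AEff,
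\qquad
d\pi_i=\Pv_i+\IP_i .
\]
Beyond $\Pv_i$, the innovator thus receives only price changes valued at its initial quantities, and nothing from adjusting its own output and inputs. The wedge is
\begin{equation}
dW-d\pi_i=(\T_i-\Pv_i)+\sum_{j\neq i}\T_j+\AEff-\IP_i ,
\label{eq:main}
\end{equation}
in which $\AEff$ has coefficient one, whatever its sign.
\end{theorem}

\begin{proof}
\emph{Social return.} Let $v_k=\partial\W/\partial\log A_k$. Multiply the output and every use of one good $m$ by $e^t$, keep all other quantities and all qualities fixed, and set $A_k=y_k/G_k$ for every $k$. This is a variation along which $\X$ and $\bm L$ are constant. Of the arguments of $W$, only $c_m$ moves, so $\delta W=p_mc_m=E\beta_m$. By~\eqref{eq:residual}, $\delta\log A_k=\mathbf 1\{k=m\}-\widetilde\Omega_{km}$. The chain rule, $\sum_kv_k\,\delta\log A_k=\delta W$, therefore reads
\[
v_m-\sum_kv_k\widetilde\Omega_{km}=E\beta_m .
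\]
This holds for every $m$, so $v=E\tilde\lambda$ by~\eqref{eq:domar}. Quality does not appear in~\eqref{eq:feasible}, so $\partial\W/\partial b_k=U_{b_k}$. The chain rule along the equilibrium now gives $dW=\sum_k\T_k+\AEff$.

\emph{Private return.} Differentiate $\pi_i=p_iy_i-\bm p\cdot\bm x_i-\bm w\cdot\bm l_i$ and subtract $\IP_i$:
\[
d\pi_i-\IP_i=\bigl[(p_i+y_i\varphi_{i,y})\,dy_i-\bm p\cdot d\bm x_i-\bm w\cdot d\bm l_i\bigr]+y_i\varphi_{i,b}\,db_i .
\]
The coefficient of $dy_i$ is $\mc_i$ by Assumption~\ref{ass:conduct}. By~\eqref{eq:residual}, the bracket is then $\mc_iy_i\,\dlog A_i$, however output and inputs adjust, and the right side is $\Pv_i$. The difference of the two returns is~\eqref{eq:main}.
\end{proof}

The two remarks below are not needed for the theorem. They show that the argument also covers price setting and non-neutral technical change, which \citet{Okumura2026} treats in Remark~1 and Proposition~OA.1.

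\begin{remark}[Price setting]\label{rem:price}
Let $i$ set its price along a perceived demand $D_i(p_i,b_i)$ with $D_{i,p}<0$, so that $y_i+(p_i-\mc_i)D_{i,p}=0$. Put $\varphi_{i,y}=1/D_{i,p}$ and $\varphi_{i,b}=-D_{i,b}/D_{i,p}$. Then $p_i+y_i\varphi_{i,y}=\mc_i$, which is all that the proof takes from Assumption~\ref{ass:conduct}. The three equations of the theorem therefore hold, with
\[
y_i\varphi_{i,b}=(p_i-\mc_i)D_{i,b},
\qquad
y_i\,(dp_i)^{-i}=(p_i-\mc_i)\bigl(dy_i-D_{i,p}\,dp_i-D_{i,b}\,db_i\bigr).
\]
\end{remark}

\begin{remark}[Non-neutral technology]\label{rem:general}
Let $\tau$ include further parameters $z$ that enter the $G_k$ differentiably, and put $g_k=(\partial\log G_k/\partial z)\,dz$. Move $z$ in the direction $dz$ at fixed quantities and qualities, again with $A_k=y_k/G_k$. Then $\delta W=0$ and $\delta\log A_k=-g_k$, so $(\partial\W/\partial z)\,dz=\sum_kE\tilde\lambda_kg_k$. Along the equilibrium, the left side of~\eqref{eq:residual} becomes $\dlog A_k+g_k$. The theorem thus holds with $\dlog A_k+g_k$ in place of $\dlog A_k$ in Definition~\ref{def:terms}.
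\end{remark}

\subsection{The steps removed}\label{sec:compare}

\paragraph{Propagation.} The original proof changes productivities at a fixed allocation, linearizes the simultaneous equations for outputs, solves them with the Leontief inverse, converts the output changes into consumption changes, and sums these. Our proof chooses the change in quantities, so there are no output responses to solve for, and the change in welfare is the single term $p_mc_m$. The network enters only through the uniqueness of the solution of~\eqref{eq:domar}, which is needed to define $\tilde\lambda$ in the first place.

\paragraph{Duality.} The original proof obtains the private return from the total differential of the cost function. This takes Shephard's lemma for input prices and a separate argument, from Hicks neutrality, for productivity. Our proof takes the product rule and the identity already used for the social return.

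The derivatives that we avoid need not even exist under the two assumptions. Let one producer have $y=A(l_1+l_2)$, let each factor be in fixed unit supply, and let $U=2\sqrt c$ and $\varphi(y)=y^{-1/2}$. The equilibrium is
\[
y=2A,\qquad p=(2A)^{-1/2},\qquad \mc=p/2,\qquad w_1=w_2=Ap/2 .
\]
It is smooth in $A$ and satisfies both assumptions. The cost function $y\min(w_1,w_2)/A$ has no partial derivative in either wage at any of these equilibria, so Shephard's lemma does not apply in its usual form. The proof above applies unchanged. Indeed, profit is $\pi=\sqrt{A/2}$, and per unit of $\dlog A$ we have $\Pv=\pi$, $\IP=-\pi/2$, and $d\pi=\pi/2$.

\section{Conclusion}\label{sec:conclusion}

We sought the least that is needed to compare the social and private returns to innovation when producers choose their markups. Once productivity is treated as the dependent variable, the Solow residual suffices. Along a rescaling of one good, it identifies the social value of productivity with final expenditure times the cost-based Domar weight. Along the equilibrium, it turns the innovator's changes in output and inputs into its cost saving. The decomposition of \citet{Okumura2026} is the difference between the two resulting returns.

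\end{document}
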